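\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cP}{\mathcal{P}}
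\newcommand{\Leb}{\operatorname{Leb}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Rigidity and flexibility for nonsingular\\[0.5ex] Bernoulli crossed products of $\F_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes and Verjans attached a measure class on the real line to a family of nonsingular Bernoulli actions of $\Z\ast\Lambda$. They proved that it is an invariant of the crossed product when $\Lambda$ is nonamenable. We treat arbitrary infinite groups $\Lambda$, the basic new case being $\Z\ast\Z=\F_2$. The measure class remains an invariant under a Fourier analytic condition on the base measures. It is not an invariant in general: for $\F_2$, a continuum of inequivalent measure classes give the same orbit equivalence relation. For lacunary Riesz products, the two results meet at an exact threshold.
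\end{abstract}

\section{Introduction}

Bernoulli actions of nonamenable groups are a principal source of rigidity in Popa's deformation/rigidity theory \cite{Pop03,Pop06}. Free groups behave differently: by a theorem of Bowen \cite{Bow09}, all their nontrivial measure preserving Bernoulli actions are orbit equivalent. For \emph{nonsingular} Bernoulli actions, modular theory brings rigidity back. This was discovered by Vaes and Verjans \cite{VV22} for the following actions, which were introduced by Vaes and Wahl \cite{VW17}.

Let $\Lambda$ be a countably infinite group, put $\Gamma=\Z\ast\Lambda$ and denote by $a$ the generator of $\Z$. Let $\nu\sim\eta$ be probability measures on a standard Borel space $Y$ that are not Dirac measures. Put $\mu_h=\nu$ if the reduced word $h\in\Gamma$ ends with a positive power of $a$, and $\mu_h=\eta$ otherwise. Consider
\begin{equation}\label{eq.action}
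\Gamma\actson(X,\mu)=\prod_{h\in\Gamma}(Y,\mu_h)\;,\qquad (g\cdot x)_h=x_{g^{-1}h}\;.
\end{equation}
This action is nonsingular, essentially free and ergodic, and it is of type III when $\nu\neq\eta$, see \cite[Proposition 7.1]{VW17}. We write $\cR$ for its orbit equivalence relation, $M=L^\infty(X)\rtimes\Gamma$, and
$$L=\log\frac{d\nu}{d\eta}\;,\qquad \sigma=L_*(\nu)\;,\qquad \gamma=\bigvee_{n,m\geq0}\sigma^{\ast n}\ast\widetilde\sigma^{\ast m}\;.$$
Here $\widetilde\sigma$ is the reflection of $\sigma$ and $\gamma$ is a measure class on $\R$. When two actions are considered, all these objects carry an index $i\in\{1,2\}$.

The main result of \cite{VV22}, Theorem A in that paper, says that $M_1\cong M_2$ implies $\gamma_1\sim\gamma_2$, \emph{provided that $\Lambda_1$ and $\Lambda_2$ are nonamenable}. Its proof follows \cite{HSV16} and recognizes the canonical state by its nonamenable centralizer. If $\Lambda$ is amenable and $\sigma$ is nonatomic, this centralizer is the amenable factor $L^\infty(X)\rtimes\Lambda$. So the method does not apply to the first example $\Gamma=\F_2$, and one would like to know whether the nonamenability hypothesis can simply be deleted. We prove that it cannot be deleted, but that it can be replaced by a condition on $\sigma$.

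We call $\sigma$ \emph{resonant} if there is a sequence $t_n\in\R$ such that the characters $y\mapsto\exp(it_ny)$ converge weak$^*$ in $L^\infty(\R,\sigma)$ to a function $\chi$ with $0<\|\chi\|_\infty<1$. Recall that a measure is \emph{Rajchman} if its Fourier transform vanishes at infinity.

\begin{letterthm}\label{thm.A}
Consider two actions of the form \eqref{eq.action}, with $\Lambda_1$ and $\Lambda_2$ arbitrary countably infinite groups. Assume that at least one of the following holds.
\begin{enumerate}
\item $\Lambda_1$ is nonamenable.
\item $\sigma_1$ has an atom.
\item $\sigma_1$ is resonant.
\item $\sigma_2$ is Rajchman and $\sigma_1$ is not.
\end{enumerate}
If $M_1\cong M_2$, then $\gamma_1\sim\gamma_2$.
\end{letterthm}

In cases 1 and 2 a nonamenable centralizer is present, as in \cite{VV22}. The main new case is 3. Resonant measures include the Cantor measure and all nonatomic measures on Kronecker sets, and resonance survives the addition of any Rajchman measure (Example \ref{ex.resonant}).

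Our second result goes in the opposite direction. We call a finite measure $\rho$ on $\R$ \emph{slow} if it is the weak limit of piecewise continuous densities $p_n\geq0$, supported in a common compact interval, and if there are $\delta_n>0$ with $\sum_n\delta_n<\infty$ such that the numbers
\begin{equation}\label{eq.slow}
\begin{split}
b_n&=\int_\R\Bigl(p_{n-1}(t)-\inf_{|u|\leq\delta_n}p_n(t+u)\Bigr)_+\,dt\;,\\
\eps_n&=\sup_{0\leq h\leq\delta_n}\int_\R\Bigl|p_{n-1}(t)-\frac1{\delta_n}\int_0^{\delta_n}p_n(t+u-h)\,du\Bigr|\,dt
\end{split}
\end{equation}
satisfy $b_n\to0$ and $\sum_n\eps_n<\infty$. So $p_n$ is a small and rapidly oscillating perturbation of $p_{n-1}$. The $b_n$ need not be summable, and $\rho$ may be singular.

\begin{letterthm}\label{thm.B}
There is an equivalence relation $\cR_\infty$ with the following property. If $\Lambda$ is any infinite amenable group and $\sigma=\alpha+\rho$, where $\alpha\neq0$ is absolutely continuous and $\rho$ is slow (possibly zero), then $\cR\cong\cR_\infty$. In particular, all these actions have isomorphic crossed products.
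\end{letterthm}

Free Araki--Woods factors behave differently. By \cite[Theorem 1.2]{Cha26}, the one associated with Lebesgue measure absorbs a one-dimensional singular summand, but no larger one.

To compare the two theorems, fix positive integers $N_n$ with $N_{n+1}\geq3N_n$ and $\sum_nN_n/N_{n+1}<\infty$. For $c=(c_n)_{n\geq1}$ in $[0,1]^\N$, consider on $Y=[0,2\pi]$ the Riesz product
$$d\rho_c(y)=\prod_{n\geq1}\bigl(1+c_n\cos(N_ny)\bigr)\,\frac{dy}{2\pi}\;.$$
Put $\nu_c=(\rho_0+\rho_c)/2$ and let $\eta_c$ be the normalization of $\exp(-y)\,d\nu_c(y)$. Denote by $M_c$ and $\gamma_c$ the resulting factor and measure class for $\Gamma=\F_2$.

\begin{lettercor}\label{cor.C}
We have $M_c\cong M_0$ if and only if $c_n\to0$. Moreover, as $s$ runs through $(0,1]$,
\begin{enumerate}
\item the sequences $c_n=s/\sqrt n$ give isomorphic factors with pairwise inequivalent classes $\gamma_c$;
\item the constant sequences $c_n=s$ give pairwise nonisomorphic factors.
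\end{enumerate}
\end{lettercor}

So the conclusion of \cite[Theorem A]{VV22} is false for $\F_2$. We do not obtain a complete classification for $\F_2$. For instance, we do not decide whether $\gamma$ is an invariant among purely singular Rajchman measures, or whether resonance can be weakened to the failure of the Rajchman property.

To prove Theorem \ref{thm.A}, we replace the centralizer by a limit of twisted Koopman representations. This limit is tempered, apart from one cyclic subrepresentation that remembers the measure $\mu$. The decomposition is reminiscent of the one found by Pytlik and Szwarc \cite{PS86} on free groups, and our resampling argument is a variant of the spectral gap arguments in \cite{Pop06,CI08}. The relation $\cR_\infty$ is a nonsingular version of the Poisson weighted infinite tree of \cite{AS04}. In proving Theorem \ref{thm.B}, we use Bowen's idea of applying Dye's theorem to one free factor \cite{Bow09,MRV11}, edge sliding \cite{MT17,Pou24}, and a random cluster representation in the spirit of \cite{ES88}.

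\section{Preliminaries}

Equivalence relations are countable, Borel and nonsingular, and null sets are discarded. The logarithmic Radon--Nikodym cocycle $\om$ of a relation $\cR$ on $(X,\mu)$ is normalized by $\mu(\theta U)=\int_U\exp\om(\theta x,x)\,d\mu(x)$ for $\theta$ in the full group $[\cR]$. An ergodic relation is of type III$_1$ if and only if its Maharam extension $(x,u)\sim(y,u+\om(y,x))$ is ergodic. In an ergodic type III relation, any two nonnegligible sets are mapped onto each other by an element of the full pseudogroup. For such relations, stable isomorphism thus implies isomorphism.

We denote by $\C[\cR]\subset L(\cR)$ the span of the elements $\phi u_\theta$ with $\phi\in L^\infty(X)$ and $\theta\in[\cR]$. The norm of $T\in\C[\cR]$ is always taken in $L(\cR)$.

Now consider the action \eqref{eq.action}. The Bass--Serre tree $\T$ has vertex set $\Gamma/\Lambda$, base vertex $o=\Lambda$ and edge set $\Gamma$, the edge $h$ running from $ha^{-1}\Lambda$ to $h\Lambda$. The group $\Gamma$ acts freely on the edges, and $\mu_h=\nu$ precisely when $h$ points away from $o$. Hence $\mu$ is $\Lambda$-invariant and, for $v=go$,
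\begin{equation}\label{eq.beta}
\beta_v(x):=\log\frac{d(g\mu)}{d\mu}(x)=\om(g^{-1}x,x)=\sum_{h\in[o,v]}\pm L(x_h)\;.
\end{equation}
The sum runs over the edges of the geodesic, and the signs are determined by their orientation. Note that $\Lambda\actson(X,\mu)$ is a measure preserving Bernoulli action, so that it is ergodic.

\begin{lemma}\label{lem.class}
Let $U\subset X$ be nonnegligible. A Borel set $B\subset\R$ is $\gamma$-null if and only if $\om^{-1}(B)$ is negligible in $\cR|_U$.
\end{lemma}
\begin{proof}
By \eqref{eq.beta}, the law of $\beta_v$ is equivalent with some $\sigma^{\ast n}\ast\widetilde\sigma^{\ast m}$, and all $n,m\geq0$ occur. This settles the case $U=X$. The general case follows because almost every $\Lambda$-orbit meets $U$ and $\om(\lambda y,\lambda'x)=\om(y,x)$ for $\lambda,\lambda'\in\Lambda$.
\end{proof}

\section{Twisted Koopman representations}

Fix an action of the form \eqref{eq.action}. For $t\in\R$, represent $\C[\cR]$ on $L^2(X,\mu)$ by letting $L^\infty(X)$ act by multiplication and putting
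$$(\pi_t(u_\theta)\xi)(x)=\exp\bigl((\tfrac12+it)\,\om(\theta^{-1}x,x)\bigr)\,\xi(\theta^{-1}x)\;.$$
Fix a sequence $t_n\in\R$ and a free ultrafilter on $\N$, along which all limits in $n$ are taken. Let $\chi\in L^\infty(\R,\sigma)$ be the weak$^*$ limit of the characters $y\mapsto\exp(it_ny)$.

A vector in the ultrapower of $L^2(X,\mu)$ is \emph{based on} $F\subset\Gamma$ if it is represented by a uniformly bounded sequence of functions that depend only on the coordinates in $F$. Let $\cH$ be the closure of the vectors based on $\Gamma$. Then $\pi=(\pi_{t_n})_n$ is a representation of $\C[\cR]$ on $\cH$ that is normal on $L^\infty(X)$. Let $\one\in\cH$ be the constant sequence $1$ and let $\cH_0$ be the closure of $\pi(\C[\cR])\one$. Let $\cH_\loc$ be the closure of the vectors based on finite sets. By \eqref{eq.beta}, $\cH_\loc$ is invariant and contains $\cH_0$.

We call an invariant subspace $\cK$ \emph{tempered} if $\|\pi(T)|_\cK\|\leq\|T\|$ for all $T\in\C[\cR]$. It suffices to check invariance and this inequality on the algebraic crossed product $\cA$ of $L^\infty(X)$ by $\Gamma$. Indeed, for each $T$ there are projections $p_k\in L^\infty(X)$ increasing to $1$ with $Tp_k\in\cA$. We will use Fell's absorption principle: tensoring a representation of $\cA$ with a subrepresentation of a multiple of the regular representation of $\Gamma$ gives a contractive representation of $\cA$.

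\begin{proposition}\label{prop.tempered}
The subspace $\cH\ominus\cH_0$ is tempered.
\end{proposition}

The proposition is the combination of the next two lemmas.

\begin{lemma}
The subspace $\cH\ominus\cH_\loc$ is tempered.
\end{lemma}
\begin{proof}
Let $Z=([0,1]^2)^\Gamma$ with Lebesgue measure and the Bernoulli action, and let $\widetilde\pi$ be the tensor product of $\pi$ with the Koopman representation on $L^2(Z)$. Choose Borel maps $\iota_\nu,\iota_\eta:[0,1]\to Y$ that send Lebesgue measure to $\nu$ and $\eta$. Given $\delta:\Gamma\to[0,1]$, $x\in X$ and $z=(z_h,z'_h)_h\in Z$, define $x^{\delta,z}$ by replacing $x_h$ with $\iota_{\mu_h}(z'_h)$ whenever $z_h<\delta_h$. Then $(V_\delta\xi)(x,z)=\xi(x^{\delta,z})$ defines an isometry, which we also apply to $\cH$. Put $N_\delta=\bigotimes_h((1-\delta_h)\,\mathrm{id}+\delta_hE_h)$, where $E_h$ integrates out $x_h$. We have the following properties.
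\begin{enumerate}
\item[(i)] $V_{\delta'}^*V_\delta=N_{|\delta-\delta'|}$.
\item[(ii)] $\|V_\delta\pi(u_g)-\widetilde\pi(u_g)V_{\delta(g\,\cdot)}\|^2\leq4\sum_{h\in[o,go]}\delta_h$ for $g\in\Gamma$.
\item[(iii)] For $\phi\in L^\infty(X)$, we have $V_\delta\pi(\phi)-\widetilde\pi(\phi)V_\delta\to0$ strongly on $\cH$ as $\delta\to0$ pointwise.
\end{enumerate}
For (i), the $h$-coordinates of $x^{\delta,z}$ and $x^{\delta',z}$ are independent if $z_h$ lies between $\delta_h$ and $\delta'_h$, and equal otherwise. For (ii), fix $t$ and apply both isometries to $\xi\in L^2(X)$. By \eqref{eq.beta}, the results agree outside the event that some coordinate in $[o,go]$ is replaced. This event is independent of $x^{\delta,z}$, so that on it both functions have squared norm at most $\|\xi\|^2\sum_{h\in[o,go]}\delta_h$. Property (iii) holds because $\|V_\delta\phi-V_0\phi\|_2\to0$ and uniformly bounded sequences are dense in $\cH$.

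For constant $\delta=\eps$, we have $N_\eps N_{\eps'}=N_{\eps+\eps'-\eps\eps'}$. As $\eps\downarrow0$, the $N_\eps$ thus increase to a projection $P$ on $\cH$ with $N_\eps P=N_\eps$. Since $N_\eps=V_0^*V_\eps$, it follows from (ii) and (iii) that $P$ commutes with $\pi(\cA)$. Also, $\cH_\loc\subset P\cH$. We treat $(1-P)\cH$ and $P\cH\ominus\cH_\loc$ separately.

For $\xi\in(1-P)\cH$, let $\delta^k$ be the constant $1/k$. For $\xi\in P\cH\ominus\cH_\loc$, let $\delta^k_h=\min(1,|h|/k)$, where $|\cdot|$ is a proper length function on $\Gamma$. In both cases $N_{\delta^k}\xi=0$, in the second case because the self-adjoint operator $N_{\delta^k}$ has its range in $\cH_\loc$. So $V_{\delta^k}\xi$ lies in the ultrapower of $L^2(X)\otimes(L^2(Z)\ominus\C1)$, where $\widetilde\pi$ is contractive by Fell absorption. In the second case, (i) also gives
$$\|V_{\delta^k(g\,\cdot)}\xi-V_{\delta^k}\xi\|^2\leq2\langle(1-N_{|g|/k})\xi,\xi\rangle\to0\;.$$
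Together with (ii) and (iii), we get in both cases that $V_{\delta^k}\pi(T)\xi-\widetilde\pi(T)V_{\delta^k}\xi\to0$ for all $T\in\cA$. Therefore $\|\pi(T)\xi\|\leq\|T\|\,\|\xi\|$.
\end{proof}

\begin{lemma}
The subspace $\cH_\loc\ominus\cH_0$ is tempered.
\end{lemma}
\begin{proof}
Let $\Delta\subset\T$ be a nonempty finite subtree and choose $g$ with $go\in\Delta$. Let $\cH_\Delta$ be the closed span of the vectors $\pi(\phi u_g)\xi$, with $\phi\in L^\infty(X)$ and $\xi$ based on the edges of $g^{-1}\Delta$. By \eqref{eq.beta}, this does not depend on $g$. These spaces increase with $\Delta$ and span $\cH_\loc$. Those attached to single vertices span $\cH_0$. When $\Delta$ has at least one edge, let $\cK_\Delta$ be the orthogonal complement in $\cH_\Delta$ of all $\cH_{\Delta'}$ with $\Delta'\subsetneq\Delta$.

We claim that $\cK_\Delta\perp\cH_{\Delta'}$ whenever $\Delta\not\subset\Delta'$. A vertex of $\Delta$ at maximal distance from $\Delta'$ is a leaf of $\Delta$, and the edge $h$ of $\Delta$ at this leaf separates it from $\Delta'$. After a translation, the other endpoint of $h$ is $o$. Let $Q$ be the projection onto the closed $L^\infty(X)$-module generated by the vectors based on $\Gamma\setminus\{h\}$. Then $Q$ commutes with $L^\infty(X)$ and $\cH_{\Delta'}\subset Q\cH$.

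Choose finite partitions of $Y$ that increase to the Borel $\sigma$-algebra. Let $Q_k$ be the conditional expectation that retains all coordinates except $x_h$, together with the atom of the $k$-th partition containing $x_h$. Then $Q_k\to Q$ strongly on $\cH$. If $\xi$ is based on the edges of $\Delta$, then $Q_k\xi\in\cH_{\Delta-h}$, where $\Delta-h$ is obtained by removing the leaf. Hence $Q\cH_\Delta\subset\cH_{\Delta-h}$. For $\zeta\in\cK_\Delta$ we find $\langle Q\zeta,\zeta\rangle=0$, which proves the claim.

By the claim and induction on the size of $\Delta$, we have $\cH_\loc\ominus\cH_0=\bigoplus_\Delta\cK_\Delta$. Each $\cK_\Delta$ is $L^\infty(X)$-invariant and $\pi(u_g)\cK_\Delta=\cK_{g\Delta}$. The map $\cK_\Delta\ni\zeta\mapsto\zeta\otimes\delta_\Delta$ embeds this representation into the tensor product of $\pi$ with a permutation representation. The stabilizers are finite, because $\Gamma$ acts freely on edges. So Fell absorption applies.
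\end{proof}

\begin{lemma}\label{lem.nontempered}
If $\Lambda$ is nonamenable or $\chi\neq0$, there is $T\in\C[\cR]$ with $|\langle\pi(T)\one,\one\rangle|>\|T\|$.
\end{lemma}
\begin{proof}
The vector $\one$ is $\Lambda$-invariant, so the first case is Kesten's criterion. In the second case, take distinct $\lambda_1,\ldots,\lambda_N\in\Lambda$ and put $T=\sum_ju_{\lambda_j}\phi\,u_a^*u_{\lambda_j}^*$, where $\phi(x)=\overline{\chi(L(x_1))}$ and $1\in\Gamma$ is the identity. Since $\beta_{a^{-1}o}(x)=L(x_1)$,
$$\langle\pi(T)\one,\one\rangle=N\int_Y|\chi\circ L|^2\exp(L/2)\,d\eta\;.$$
The elements $\lambda_ja^{-1}\lambda_j^{-1}$ are free and $|\phi|\leq1$. So $\|T\|$ is at most the norm of their sum in the regular representation, which is at most $2\sqrt N$ by \cite{AO76}. Take $N$ large.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}

We deduce Theorem \ref{thm.A} from a stronger statement about orbit equivalences.

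\begin{theorem}\label{thm.oe}
Assume that two actions of the form \eqref{eq.action} are realized on the same space $X$, with $\mu_1\sim\mu_2$ and $\cR_1=\cR_2=\cR$. Assume one of the four conditions in Theorem \ref{thm.A}. Then there is $\theta\in[\cR]$ such that $\mu_2$ is a constant multiple of $\theta\mu_1$ on a nonnegligible set.
\end{theorem}
\begin{proof}
Put $f=\log d\mu_2/d\mu_1$. Let $\T$ and $\beta_v$ refer to the first action and put $F_v=f-\beta_v$. So $F_{go}=\log d\mu_2/d(g\mu_1)$, and it suffices to prove that the law of some $F_v$ has an atom.

Given a sequence $(t_n)$, multiplication by $\exp((\frac12+it_n)f)$ identifies the representations $(\cH,\pi)$ of the two actions. We get vectors $\one_1,\one_2$ in the same space, generating subspaces $\cH_{0,1},\cH_{0,2}$. If $\Lambda_1$ is nonamenable or $\chi_1\neq0$, then Lemma \ref{lem.nontempered} for the first action and Proposition \ref{prop.tempered} for the second one imply that
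\begin{equation}\label{eq.not-perp}
\cH_{0,1}\not\perp\cH_{0,2}\;.
\end{equation}
Let $\psi_v\in L^\infty(X)$ be the weak$^*$ limit of $\exp(it_nF_v)$. For $v=go$, we have
$$\langle\one_2,\pi(\phi u_g)\one_1\rangle=\int_X\overline\phi\,\psi_v\exp((f+\beta_v)/2)\,d\mu_1\;.$$
So \eqref{eq.not-perp} means that $\psi_v\neq0$ for some $v$.

In cases 1 and 2, \eqref{eq.not-perp} holds for every sequence $(t_n)$, since $|\chi_1|=1$ at an atom. Suppose that all $F_v$ have nonatomic laws. Let $\tau$ be a nonatomic probability measure dominating these laws. Applying Wiener's lemma to a countable dense subset of $L^1(\tau)$, we find a sequence of characters tending to $0$ weak$^*$ in $L^\infty(\tau)$. For this sequence all $\psi_v$ vanish, a contradiction.

In cases 3 and 4, we can choose $(t_n)$ such that $\chi_1\neq0$ and $\|\chi_i\|_\infty<1$ for some $i$. In case 4, one takes $|t_n|\to\infty$ with $\widehat{\sigma_1}(t_n)$ bounded away from zero, so that $\chi_2=0$. Both \eqref{eq.not-perp} and the conclusion of the theorem are symmetric in the two actions. We may thus assume that \eqref{eq.not-perp} holds and that $q:=\|\chi_1\|_\infty<1$.

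Put $\beta_\ast=f$. For $v,w$ vertices of $\T$ or equal to $\ast$, let $k(v,w)\in L^\infty(X)$ be the weak$^*$ limit of $\exp(it_n(\beta_v-\beta_w))$. For almost every $x$, this kernel is positive semidefinite. It is thus the Gram matrix of unit vectors $e_v$, and $\langle e_\ast,e_v\rangle=\psi_v(x)$. By \eqref{eq.beta} and independence of the coordinates, vertices of $\T$ satisfy
$$|k(v,w)|\leq q^{d(v,w)}\qquad\text{and}\qquad k(u,w)=k(u,v)\,k(v,w)\quad\text{if $v\in[u,w]$.}$$
Fix such an $x$ and put $m(x)=\sup_v|\psi_v(x)|$. Any sequence of distinct vertices has a subsequence $(v_j)$ of one of the following two kinds.
\begin{itemize}
\item $d(o,v_j)\to\infty$. Then $e_{v_j}\to0$ weakly.
\item There is a vertex $w$ such that the geodesics $[w,v_j]$ start with distinct edges. Each fixed vertex $u$ then satisfies $w\in[v_j,u]$ for large $j$, so that $e_{v_j}-k(v_j,w)e_w\to0$ weakly.
\end{itemize}
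In both cases $\limsup_j|\psi_{v_j}(x)|\leq q\,m(x)$. Therefore, when $m(x)>0$, the set
$$\Sigma(x)=\{v\mid|\psi_v(x)|=m(x)\}$$
is finite and nonempty.

Let $\lambda\in\Lambda_2$ and $g\in\Gamma_1$. On the set where $\lambda x=gx$, this map preserves $\mu_2$ and sends $g'\mu_1$ to $gg'\mu_1$. On this set we thus have $F_{gv}(\lambda x)=F_v(x)$, and hence also $\psi_{gv}(\lambda x)=\psi_v(x)$. It follows that $m$ is $\Lambda_2$-invariant. By \eqref{eq.not-perp} and ergodicity, it is a positive constant. It also follows that $x\mapsto\max_{v\in\Sigma(x)}F_v(x)$ is $\Lambda_2$-invariant, and thus constant. So one of the countably many functions $F_v$ is constant on a nonnegligible set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
If both groups $\Lambda_i$ are nonamenable, this is \cite[Theorem A]{VV22}. If the factors are of type II$_1$, then $\gamma_1\sim\delta_0\sim\gamma_2$. So assume that they are of type III and that $\Lambda_i$ is amenable for some $i$.

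By Lemma \ref{lem.model} below, whose proof is independent of this section, $\cR_i$ is also the orbit equivalence relation of an action \eqref{eq.action} of $\F_2$. This action is nonamenable: the proof of Lemma \ref{lem.nontempered} with $t_n=0$ shows that its Koopman representation is not weakly contained in the regular one, and \cite{Kuh94} applies. By \cite[Theorem A]{HV12}, the crossed product of a free ergodic nonamenable nonsingular action of $\F_2$ has a unique Cartan subalgebra up to unitary conjugacy. So $M_1\cong M_2$ implies $\cR_1\cong\cR_2$, by \cite{FM77}.

Theorem \ref{thm.oe} now provides $\theta\in[\cR]$ and a nonnegligible set $U$ such that $\om_2(y,x)=\om_1(\theta^{-1}y,\theta^{-1}x)$ on $\cR|_U$. By Lemma \ref{lem.class}, $\gamma_1\sim\gamma_2$.
\end{proof}

\begin{example}\label{ex.resonant}
For the middle third Cantor measure and $t_n=2\pi3^n$, mixing of multiplication by $3$ shows that $\chi$ is the constant $\int\exp(2\pi iy)\,d\sigma(y)$. Its modulus lies in $(0,1)$. If $\sigma$ is nonatomic and carried by a compact Kronecker set, the characters are weak$^*$ dense in the unit ball of $L^\infty(\sigma)$, and we can take $\chi=1/2$. A sequence witnessing resonance necessarily satisfies $|t_n|\to\infty$, so that it still does so after a Rajchman measure is added to $\sigma$. In particular, the nonisomorphism statement of \cite[Example 4.6]{VV22} holds for $\F_2$ whenever the independent set used there is a Kronecker set.
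\end{example}

\section{Poisson trees}

Let $\cT$ be an equivalence relation on a standard probability space $(V,m)$, called the \emph{base}. An \emph{edge system} is a standard $\sigma$-finite measure space $(E,\kappa)$ with Borel maps $s,r:E\to V$ and $\ell:E\to\R$ (source, range and length) such that $s_*\kappa\prec m$ and $r_*\kappa\prec m$. Its \emph{intensity} is the measure $(s,r,\ell)_*\kappa$. Disintegrate $\kappa=\int\kappa_v^+\,dm(v)$ along $s$, and $\exp(\ell)\kappa=\int\kappa_v^-\,dm(v)$ along $r$.

The associated \emph{Poisson tree} is made of \emph{cells}, which are copies of $\cT$-classes. The elements of a cell are \emph{vertices}, and the point of $V$ underlying a vertex is its \emph{type}. Start with the cell of a root whose type has law $m$. At each vertex, say of type $v$, take independent Poisson processes of intensities $\kappa_v^+$ and $\kappa_v^-$. A point $e$ of the first gives an outgoing edge with \emph{mark} $e$, ending at the vertex of type $r(e)$ of a new cell. A point $e$ of the second gives an incoming edge from the vertex of type $s(e)$ of a new cell. Continue independently in all new cells.

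Finally, give both ends of each edge an independent uniform \emph{tag} in $[0,1]$, which we suppress from the notation. The tags exclude symmetries and permit a Borel enumeration of the vertices. So the rooted trees form a standard probability space, and changing the root defines an equivalence relation $\cP(\cT,E)$. We use four properties of this construction.

\smallskip\noindent\textbf{(P1) Mecke's identity.} Let $P_v$ be the law of the tree given that the root has type $v$. Deleting an edge $e$ leaves two trees $x_s,x_r$, rooted at its source and range. By Mecke's formula \cite[Theorem 4.1]{LP17}, for all Borel functions $\Phi\geq0$,
\begin{equation}\label{eq.mecke}
\mathbb E\sum_{e\text{ leaving the root}}\Phi(x_s,e,x_r)=\int\Phi(x,e,x')\,dP_{s(e)}(x)\,dP_{r(e)}(x')\,d\kappa(e)\;.
\end{equation}
The same holds for edges entering the root, with $\exp(\ell)\kappa$ in place of $\kappa$. So $\cP(\cT,E)$ is nonsingular. Its cocycle is that of $\cT$ within a cell, and equals $\ell(e)$ when the root moves from the source to the range of $e$.

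Conversely, a random tree of cells with root type distributed as $m$, with this cocycle, and satisfying \eqref{eq.mecke} is the Poisson tree. Indeed, the cocycle transfers \eqref{eq.mecke} to incoming edges and to all vertices of the root cell. By the converse part of \cite[Theorem 4.1]{LP17}, the edges at this cell, with the branches beyond them, form a Poisson process. The branches again have laws $P_v$, and induction on the depth determines these laws.

\smallskip\noindent\textbf{(P2) Change of gauge.} Let $\int\exp(f)\,dm=1$. Replace $m$ by $\exp(f)m$, $\kappa$ by $\exp(f\circ s)\kappa$ and $\ell$ by $\ell+f\circ r-f\circ s$. The measures $\kappa^\pm_v$ do not change. So we get the same relation with an equivalent measure.

\smallskip\noindent\textbf{(P3) Only the intensity matters.} Because of the tags, the fibers of the space of marks over $V\times V\times\R$ are nonatomic. Two such spaces with the same intensity are therefore isomorphic over $V\times V\times\R$. When the intensity is $m\times m\times\rho$, we write $\cP(\cT,\rho)$. We allow $\rho$ to contain $\infty\Leb$, the sum of countably many copies of Lebesgue measure.

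\smallskip\noindent\textbf{(P4) Associativity.} Let $E'$ have intensity $m\times m\times\rho$. Taking the components of the $E$-edges as new cells, (P1) gives $\cP(\cT,E\sqcup E')\cong\cP(\cP(\cT,E),\rho)$.

\smallskip From now on, $\cS$ is the ergodic hyperfinite equivalence relation of type II$_1$, with its invariant probability measure. We use that Bernoulli extensions of $\cS$ are ergodic \cite[Section 3]{BHI15}.

\begin{lemma}\label{lem.model}
If $\Lambda$ is amenable and $\nu\neq\eta$, then $\cR\cong\cP(\cS,\widetilde\sigma)$.
\end{lemma}
\begin{proof}
View $x\in X$ as a rooted tree of cells. The vertex set is $\Gamma$, the cells are the cosets $g\Lambda$, and the edge $h$ runs from $ha^{-1}$ to $h$ with mark $x_h$. The marks are independent, with law $\nu$ on edges pointing away from the root cell and $\eta$ on the others. As a second model, realize $\cP(\cS,\widetilde\sigma)$ by $E=V\times V\times Y$, $\kappa=m\times m\times\nu$ and $\ell=-L$. Then $\exp(\ell)\kappa=m\times m\times\eta$. Choose a partition $Y=Y_1\sqcup Y_2$ into nonnegligible sets and use it to color the edges.

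In both models, pass to the stably isomorphic relation in which the root is a half-edge, that is, an end of an edge. The measure is the law of the tree times the counting measure on the half-edges at the root. Let $(W,w)$ be the factor that records only the cell of the distinguished half-edge, with the position, direction, color and (in the second model) tag of all its half-edges. Moving the distinguished half-edge within this cell defines a measure preserving relation $\cT$ on $W$. Direction and color partition $W$ into sets $O_j$ and $I_j$, with $w(O_j)=\nu(Y_j)$ and $w(I_j)=\eta(Y_j)$.

In the first model, $\cT$ is an amplification of the orbit relation of a Bernoulli action of $\Lambda$. In the second model, it is stably isomorphic with a Bernoulli extension of $\cS$. In both cases, $\cT$ is ergodic, hyperfinite \cite{OW80} and of type II$_1$. By Dye's theorem \cite{Dye59}, the two versions of $(\cT,w)$ are isomorphic. Composing with an element of the full group, we can match the partitions.

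In both models, the whole tree arises from these data by the same recipe. Start with the class of a $w$-random point. Join each point of $O_j$ that is not yet joined, by an edge with mark of law $\nu(\,\cdot\mid Y_j)$, to an independent point of law $w(\,\cdot\mid I_j)$, whose class is a new cell. Do the same for the points of $I_j$, using $\eta(\,\cdot\mid Y_j)$ and $w(\,\cdot\mid O_j)$, and iterate. In the first model this expresses independence of the marks, and in the second it follows from \eqref{eq.mecke}. So the two relations are stably isomorphic. Since $\cR$ is ergodic of type III, they are isomorphic.
\end{proof}

\begin{lemma}\label{lem.absorb}
If $\rho$ and $\alpha$ are finite measures on $\R$ and $0\neq\alpha\prec\Leb$, then $\cP(\cS,\rho+\alpha)\cong\cP(\cS,\rho+\infty\Leb)$.
\end{lemma}
\begin{proof}
Put $\cT=\cP(\cS,\rho+\alpha/2)$, with underlying space $(V,m)$ and cocycle $\om$. Moving the root within its cell is a Bernoulli extension of $\cS$, so this subrelation is ergodic and measure preserving. An invariant function on the Maharam extension of $\cT$ thus depends only on the real coordinate. It is invariant under translation by $\alpha$-almost every $t$, and hence constant. So $\cT$ is of type III$_1$. By (P4), it suffices to prove that $\cP(\cT,\alpha/2)\cong\cP(\cT,\infty\Leb)$.

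Let $E=V\times V\times\R\times\R$ with measure $m\times m\times\Leb\times\Leb$, the first three coordinates being source, range and length. Its intensity is $m\times m\times\infty\Leb$, and a suitable subset $E_0$ has intensity $m\times m\times\alpha/2$. Consider the equivalence relation on $E$ generated by the moves
$$(v,w,t,z)\mapsto\bigl(v',\,w',\,t+\om(w',w)-\om(v',v),\,\exp(-\om(w',w))\,z+q\bigr)$$
with $(v',v),(w',w)\in\cT$ and $q\in\mathbb Q$. For every $\cT$-class $C$, the moves preserve $\sum_{v\in C}\kappa_v^+$, which is counting measure in $v$ times $dm(w)\,dt\,dz$. They also preserve $\sum_{w\in C}\kappa_w^-$, which is counting measure in $w$ times $\exp(t)\,dm(v)\,dt\,dz$.

With respect to $\kappa$, the cocycle of this relation is $\om(v',v)$. An invariant function on its Maharam extension does not depend on $z$. Since $\cT$ is of type III$_1$, it then does not depend on $(w,t)$, and finally not on the two remaining variables. So the relation is ergodic of type III$_1$, and its full pseudogroup contains a bijection $\theta:E_0\to E$.

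Apply $\theta$ to every edge of the Poisson tree of $E_0$, sliding its endpoints within their cells. At each cell, $\theta$ carries the intensities of the Poisson processes for $E_0$ to those for $E$, and it preserves the class of the other endpoint. So we obtain the Poisson tree of $E$. This map is invertible and commutes with changes of root.
\end{proof}

\section{Flexibility results, proof of Theorem \ref{thm.B} and Corollary \ref{cor.C}}

Define $\cR_\infty=\cP(\cT,\infty\Leb)$, where $\cT$ is the trivial equivalence relation on $[0,1]$. Theorem \ref{thm.B} will follow from the next result.

\begin{proposition}\label{prop.tower}
For every slow measure $\rho$, we have $\cR_\infty\cong\cP(\cS,\rho+\infty\Leb)$.
\end{proposition}

We need to turn approximate couplings into exact ones, and use the rounding procedure of \cite{AWR17}.

\begin{lemma}\label{lem.round}
Let $(H,\tau)$ be a probability space, $0\leq b\in L^1(\R)$ and $0\leq G\in L^1(\R\times H\times H)$. Let $G_1(t,h)$ and $G_2(t,h')$ be the integrals of $G(t,h,h')$ over $h'$ and over $h$. If $\|G_i-b\|_1\leq\eps$ for $i=1,2$, there is $J\geq0$ with $J_1=J_2=b$ and $\|J-G\|_1\leq5\eps$.
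\end{lemma}
\begin{proof}
Put $K=G\min(1,b/G_1)\min(1,b/G_2)$. Then $\|G-K\|_1\leq2\eps$ and $d_i:=b-K_i\geq0$. Both $d_i(t,\cdot)$ have the same integral $d(t)$, and $\|d\|_1=\|b\|_1-\|K\|_1\leq3\eps$. Take $J=K+d_1d_2/d$, with $0/0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.tower}]
A \emph{reservoir} over a base $(V,m)$ is the edge system $V\times V\times\R\times\R_+\times[0,1]^\N$ with the product measure, the first three coordinates being source, range and length. Its intensity is $m\times m\times\infty\Leb$ in every gauge. The coordinates in $[0,1]^\N$ serve to cut out sets of edges with a prescribed relative density, a new coordinate being used each time. We realize $\cR_\infty$ on the space $Z$ of Poisson trees whose types are sequences of independent uniform \emph{seeds} and whose edge system consists of countably many reservoirs.

We regroup these data in stages. At each stage, finitely many seeds and reservoirs have been used. Forgetting the others and keeping the component of the root gives a factor of $Z$. We will have identified this factor with the Poisson tree of an edge system $(E,\kappa)$ over a base $\cF$ on $(V,m)$ with finite classes. The identification keeps the vertices, commutes with changes of root, and preserves the measure up to a bounded change of gauge. We work in this new gauge, in which we require that
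$$m\text{ is $\cF$-invariant,}\qquad S:=\int_V|[v]_\cF|\,dm(v)<\infty\;,\qquad(s,r,\ell)_*\kappa\prec m\times m\times\Leb\;.$$
The edges in a subset $A\subset E$ are declared \emph{active}. Initially, $V$ is a point and $E$ is empty. We use three operations, each of which has the following property.
\begin{itemize}
\item[$(\ast)$] New cells are unions of old cells, and old edges remain edges. New types and marks determine the old ones. For almost every new type $v$, the restriction of $\kappa_v^\pm$ to the old edges projects onto the corresponding measure at the old type of $v$.
\end{itemize}

\smallskip\noindent\textbf{Operation 1: correcting the intensity.} Suppose that the intensity of $A$ is within $\eps$, in total variation norm, of $m\times m\times p\,dt$. Using a fresh reservoir adds it to the edge system, by (P4). Deactivate the excess in $A$ and activate edges of the fresh reservoir to fill the deficit. The intensity of $A$ becomes $m\times m\times p\,dt$, and $A$ changes by a set of measure at most $\eps$. Edges that are inactive after an operation will never be activated later.

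\smallskip\noindent\textbf{Operation 2: labeling the cells.} Let $B\subset A$ have intensity $m\times m\times b\,dt$, where
\begin{equation}\label{eq.subcritical}
S\int_\R(1+\exp t)\,b(t)\,dt<1\;.
\end{equation}
Let $(H,\tau)$ be a standard probability space. Let $K_e\prec\tau\times\tau$ be a Borel family of couplings of $\tau$ with itself, with $K_e=\tau\times\tau$ for $e\notin B$. Give each cell a label $h\in H$ and a second, uniform label. That is, take the new base $V\times H\times[0,1]$, with $\cF$ acting on the first factor. Take the edge measure $d\kappa(e)\,dK_e(h,h')$, with independent uniform labels at both ends.

The new Poisson tree projects onto the old one. Given the old tree, the $H$-labels form a tree indexed Markov chain with pair distributions $K_e$. By \eqref{eq.subcritical}, the cells that are connected through $B$-edges form a subcritical branching process. So these components are finite. Conditionally on the old tree, the labels on different components are independent. On one component, their joint law is nonatomic and does not depend on the root. For each component $C$, choose an isomorphism of this law with Lebesgue measure on $[0,1]^{\text{vertices of }C}$. This can be done in a Borel way, independently of the root, because a finite equivalence relation has a Borel transversal. We have thereby identified the new tree with the old tree together with one fresh seed at each vertex.

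\smallskip\noindent\textbf{Operation 3: merging cells.} Fix $\theta,\eps\in(0,1)$ and a fundamental domain $D$ for $\cF$. By Operation 2 with $B=\emptyset$, declare each cell independently to be a \emph{center} with probability $\theta$ and a \emph{leaf} otherwise. This splits $D$ as $D_c\sqcup D_l$. In a fresh reservoir, select the edges from $D_l$ to $D_c$ with length in $[0,\eps]$. Rescale their $\R_+$-coordinate to a \emph{clock} $z$, such that $(s,r,\ell,z)$ has distribution
$$m|_{D_l}\times m(\,\cdot\mid D_c)\times\eps^{-1}\Leb|_{[0,\eps]}\times\Leb|_{\R_+}\;.$$
At each leaf, the clocks form a Poisson process of rate one. Attach the leaf to a center by its selected edge with the smallest clock. A center and the leaves attached to it form a \emph{star}. An incoming selected edge with clock $z$ is the first at its source with probability $\exp(-z)$. So the number of leaves of a center is Poisson, with mean between $(1-\theta)/\theta$ and $3/\theta$. Their types are independent with law $m(\,\cdot\mid D_l)$.

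The new base $(V',m',\cF')$ is the space of rooted stars, with all their types, marks and tags. Deleting an edge that lies in no star does not change any star. Conversely, an edge $e$ added between two trees lies in no star, unless it is selected and its clock is smaller than the first clock at its source. Hence \eqref{eq.mecke} for the old tree gives \eqref{eq.mecke} for the tree of stars, with edge measure
$$d\kappa(e)\,dm'(v'\mid s(e))\,dm'(w'\mid r(e))$$
restricted to the complement of that exceptional set. By (P1), the tree of stars is a Poisson tree. Only edges of the fresh reservoir have been restricted, so $(\ast)$ holds.

Now change the gauge by the function that is $0$ on a center and $\ell(e)$ on a leaf attached by $e$, minus a normalizing constant. It is bounded by $\eps$, is constant on old cells, and makes the measure $\cF'$-invariant. If $A$ had intensity $m\times m\times p\,dt$, its new intensity is arbitrarily close to the analogous product when $\eps$ is small. This follows from continuity of translation in $L^1(\R)$.

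Before this change of gauge, the star of the root consists of the root cell, at most one further center, and a Poisson number of independent leaves as above. A cell of law $m(\,\cdot\mid D)$ has mean size $1/m(D)\leq S$ and mean square size $S/m(D)\leq S^2$. We draw two conclusions. First, the new value of $S$ is at most $3(2+3/\theta)S$. Second, by Chebyshev's inequality, for every function $\phi$ of the old type with $|\phi|\leq1$,
\begin{equation}\label{eq.lln}
\Bigl\|(\text{average of $\phi$ over the star})-\int\phi\,dm\Bigr\|_1\to0\quad\text{as $\theta\to0$.}
\end{equation}
The convergence is uniform in $\phi$ and $\eps$, at a rate depending only on $S$.

\smallskip\noindent\textbf{From $p_{n-1}$ to $p_n$.} Take $p_n,\delta_n,b_n,\eps_n$ as in \eqref{eq.slow}, with all $p_n$ supported in $[-R,R]$. Suppose that $A$ has intensity $m\times m\times p_{n-1}\,dt$ and that
\begin{equation}\label{eq.allowed}
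(1+\exp R)\,S\,b_n<1\;.
\end{equation}
Let $\tau$ be the uniform measure on $H=[0,\delta_n]$. Put
$$q(t)=\min\Bigl(p_{n-1}(t),\inf_{|u|\leq\delta_n}p_n(t+u)\Bigr)\;,\quad b=p_{n-1}-q\;,\quad G(t,h,h')=p_n(t+h'-h)-q(t)\;.$$
Then $G\geq0$, $\|b\|_1=b_n$ and $\|G_i-b\|_1\leq\eps_n$. Take $J$ from Lemma \ref{lem.round}. Choose $B\subset A$ with intensity $m\times m\times b\,dt$. Perform Operation 2, giving an edge of $B$ with length $t$ the coupling with density $J(t,\cdot,\cdot)/b(t)$.

The active edges now have density $q+J$ with respect to the product measure. This is within $5\eps_n$ of $p_n(t+h'-h)$. Change the gauge by $h-\log\int\exp(u)\,d\tau(u)$. This function is constant on cells and bounded by $\delta_n$, and it turns the length $t$ into $t+h'-h$. So the intensity of $A$ is now within $C(\eps_n+\delta_n)$ of $m\times m\times p_n\,dt$, with $C$ independent of $n$. Operation 1 makes it exact. We call all of this \emph{step $n$}. It does not change $S$.

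\smallskip\noindent\textbf{The order of the operations.} Dropping finitely many terms, we assume that \eqref{eq.allowed} holds for all $n$ when $S=1$. Activate edges with intensity $p_0\,dt$ in the first reservoir, and perform steps $1,2,\ldots$ in turn. Between them we insert infinitely many mergers, as follows.

After $k-1$ mergers, choose $\theta$ such that the norm in \eqref{eq.lln} is at most $1/k$ for the current value of $S$. Continue with the steps until all remaining $b_n$ satisfy \eqref{eq.allowed} with $3(2+3/\theta)S$ in place of $S$. Then perform Operation 3. Take $\eps\leq2^{-k}$ so small that the subsequent correction by Operation 1 has size at most $2^{-k}$.

In this way all seeds and reservoirs are used. The changes of gauge are summable in the uniform norm, and the changes of $A$ have summable measures.

\smallskip\noindent\textbf{The limit.} Number the stages by $j$ and return for a moment to the original gauge. The spaces $(V_j,m_j)$ form a projective system of probability spaces, with limit $(V_\infty,m_\infty)$. By $(\ast)$, the $\cF_j$ lift to an increasing sequence of finite relations on $V_\infty$. Let $\cF_\infty$ be their union. For each $j$, take the projective limit of the later edge spaces lying over $E_j$. The increasing union of these limits is an edge system $E_\infty$ over $\cF_\infty$. The last assertion of $(\ast)$ passes to the limit.

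In the Poisson tree of $E_\infty$, retain only the $\cF_j$-subcells and the edges lying over $E_j$. Take the component of the root, and project types and marks to stage $j$. By $(\ast)$ and the mapping theorem for Poisson processes, this truncation is the Poisson tree of stage $j$. The truncations are compatible, exhaust the vertices and determine the whole tree. So the space of these trees is the projective limit of the spaces at the finite stages, which is $Z$. This identification respects changes of root, and thus $\cR_\infty\cong\cP(\cF_\infty,E_\infty)$.

Now pass to the limit gauge and denote the resulting probability measure by $m$. It is $\cF_\infty$-invariant, since every change of gauge is constant on the cells that existed before it. Let $\psi$ be an $\cF_\infty$-invariant function with $|\psi|\leq1$. Approximate it in $L^1$ by a function $\phi$ of the type at a finite stage, with $|\phi|\leq1$. Averaging over the stars of the $k$-th merger fixes $\psi$. By \eqref{eq.lln} and the uniform bound on the gauges, it sends $\phi$ to within $O(1/k)$ of a constant. So $\psi$ is constant. Thus $\cF_\infty$ is ergodic and hyperfinite on a nonatomic space, and $\cF_\infty\cong\cS$ by Dye's theorem.

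It remains to compute the intensity. Let $A_\infty$ be the set of edges that are active at all late stages. The measure of $A_\infty\mathbin{\triangle}A_j$ tends to zero, and the lengths and gauges converge uniformly. After step $n$, the active intensity is the product of two copies of the current measure with $p_n\,dt$. Testing against bounded functions of the types at a fixed stage, multiplied by continuous compactly supported functions of the length, we find that $A_\infty$ has intensity $m\times m\times\rho$.

Every other edge is inactive from some stage $j$ on, and then never belongs to a set $B$. All later information about its endpoints is therefore added by sampling from the conditional laws given their stage $j$ types, independently at the two ends. So the intensity of the edges that are inactive at stage $j$ remains absolutely continuous with respect to $m\times m\times\Leb$. This property does not depend on the gauge. The edges of the first reservoir that were never activated already have intensity $m\times m\times\infty\Leb$. The total intensity is thus $m\times m\times(\rho+\infty\Leb)$, and (P3) concludes the proof.
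\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
The reflection of a slow measure is slow. Lemmas \ref{lem.model} and \ref{lem.absorb} and Proposition \ref{prop.tower} give
$$\cR\cong\cP(\cS,\widetilde\rho+\widetilde\alpha)\cong\cP(\cS,\widetilde\rho+\infty\Leb)\cong\cR_\infty\;.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.C}]
The measure $\sigma_c$ is a translate of $\nu_c$. Translations preserve both slowness and resonance, so we may check these properties on $\nu_c$.

Suppose that $c_n\to0$. Let $p_n$ be the $n$-th partial product defining $\rho_c$, extended by zero outside $[0,2\pi]$, and put $\delta_n=2\pi/N_n$. We have $\|p_n\|_1=1$ and $\|p_n\|_\infty\leq2^n$. By Bernstein's inequality, the total variation of the function $p_n$ is $O(N_n)$. Hence
$$r_n:=\int_\R\sup_{|u|\leq\delta_n}|p_{n-1}(t+u)-p_{n-1}(t)|\,dt=O(N_{n-1}/N_n)\;.$$
Since $\cos(N_nt)$ has mean zero on intervals of length $\delta_n$, we get $b_n\leq c_n+2r_n$ and $\eps_n\leq2r_n$. So $\rho_c$ is slow, and $M_c\cong M_0$ by Theorem \ref{thm.B}.

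Next we use Peyri\`ere's theorem \cite{Pey75}: two Riesz products with the frequencies $N_n$ are mutually singular if the difference of their complex coefficient sequences is not in $\ell^2$. Modulo $2\pi$, the class $\gamma_c$ dominates a translate of $\rho_c$. It is dominated by the join of $\delta_0$, Lebesgue measure and countably many translates of the Riesz products with coefficients $2(c_n/2)^k$, $k\geq1$. Translations do not change the moduli of the coefficients, and Riesz products are nonatomic. It follows that
\begin{equation}\label{eq.different}
\gamma_c\not\sim\gamma_{sc}\quad\text{whenever $c\notin\ell^2$ and $0\leq s<1$.}
\end{equation}
This proves statement 1.

Finally, suppose that $c_n\to s>0$ along a subsequence. For fixed $j\in\Z$ and large $n$, we have $\widehat{\rho_c}(N_n+j)=\frac{c_n}2\,\widehat{\rho_c}(j)$. Along the subsequence, $\exp(iN_ny)$ thus tends weak$^*$ to $s/2$ in $L^\infty(\rho_c)$ and to $0$ in $L^\infty(\rho_0)$. So $\nu_c$ is resonant. By Theorem \ref{thm.A} and \eqref{eq.different}, $M_c\not\cong M_{s'c}$ for all $0\leq s'<1$. This gives statement 2 and, with $s'=0$, the remaining implication.
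\end{proof}

\begin{remark}
The measures $\sigma_c$ in statement 1 of Corollary \ref{cor.C} are Rajchman and have inequivalent classes $\gamma_c$. Cases 1 and 4 of Theorem \ref{thm.A} therefore show that $M\cong L(\cR_\infty)$ is only possible when $\Lambda$ is amenable and $\sigma$ is Rajchman.
\end{remark}

\begin{thebibliography}{MRV11}\small
\bibitem[AO76]{AO76} C.A. Akemann and P.A. Ostrand, Computing norms in group C$^*$-algebras. \emph{Amer. J. Math.} \textbf{98} (1976).
\bibitem[AS04]{AS04} D. Aldous and J.M. Steele, The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on discrete structures}, Springer, 2004.
\bibitem[AWR17]{AWR17} J. Altschuler, J. Weed and P. Rigollet, Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. \emph{Adv. Neural Inf. Process. Syst.} \textbf{30} (2017).
\bibitem[BHI15]{BHI15} L. Bowen, D. Hoff and A. Ioana, von Neumann's problem and extensions of non-amenable equivalence relations. arXiv:1509.01723.
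\bibitem[Bow09]{Bow09} L. Bowen, Orbit equivalence, coinduced actions and free products. arXiv:0906.4573.
\bibitem[Cha26]{Cha26} S. Chakraborty, On continuous cores of free Araki--Woods factors. arXiv:2612.44524.
\bibitem[CI08]{CI08} I. Chifan and A. Ioana, Ergodic subequivalence relations induced by a Bernoulli action. \emph{Geom. Funct. Anal.} \textbf{20} (2010).
\bibitem[Dye59]{Dye59} H.A. Dye, On groups of measure preserving transformations, I. \emph{Amer. J. Math.} \textbf{81} (1959).
\bibitem[ES88]{ES88} R.G. Edwards and A.D. Sokal, Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} \textbf{38} (1988).
\bibitem[FM77]{FM77} J. Feldman and C.C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras, I, II. \emph{Trans. Amer. Math. Soc.} \textbf{234} (1977).
\bibitem[HSV16]{HSV16} C. Houdayer, D. Shlyakhtenko and S. Vaes, Classification of a family of non almost periodic free Araki--Woods factors. \emph{J. Eur. Math. Soc.} \textbf{21} (2019).
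\bibitem[HV12]{HV12} C. Houdayer and S. Vaes, Type III factors with unique Cartan decomposition. arXiv:1203.1254.
\bibitem[Kuh94]{Kuh94} M.G. Kuhn, Amenable actions and weak containment of certain representations of discrete groups. \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994).
\bibitem[LP17]{LP17} G. Last and M. Penrose, \emph{Lectures on the Poisson process}. Cambridge University Press, 2017.
\bibitem[MRV11]{MRV11} N. Meesschaert, S. Raum and S. Vaes, Stable orbit equivalence of Bernoulli actions of free groups and isomorphism of some of their factor actions. arXiv:1107.1357.
\bibitem[MT17]{MT17} B.D. Miller and A. Tserunyan, Edge sliding and ergodic hyperfinite decomposition. arXiv:1704.06019.
\bibitem[OW80]{OW80} D.S. Ornstein and B. Weiss, Ergodic theory of amenable group actions, I. \emph{Bull. Amer. Math. Soc.} \textbf{2} (1980).
\bibitem[Pey75]{Pey75} J. Peyri\`ere, \'Etude de quelques propri\'et\'es des produits de Riesz. \emph{Ann. Inst. Fourier} \textbf{25} (1975), no.~2, 127--169.
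\bibitem[Pop03]{Pop03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I. \emph{Invent. Math.} \textbf{165} (2006).
\bibitem[Pop06]{Pop06} S. Popa, On the superrigidity of malleable actions with spectral gap. \emph{J. Amer. Math. Soc.} \textbf{21} (2008).
\bibitem[Pou24]{Pou24} A. Poulin, Elasticity of free type III actions of free groups. arXiv:2412.07047.
\bibitem[PS86]{PS86} T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups. \emph{Acta Math.} \textbf{157} (1986).
\bibitem[VV22]{VV22} S. Vaes and B. Verjans, Classification results for nonsingular Bernoulli crossed products. arXiv:2202.07323.
\bibitem[VW17]{VW17} S. Vaes and J. Wahl, Bernoulli actions of type III$_1$ and $L^2$-cohomology. arXiv:1705.00439.
\end{thebibliography}

\end{document}
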